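# Optimal designs and recursive optimal estimators in rotation sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a repeated survey one must decide when each unit is interviewed, and then compute the best linear unbiased estimator (BLUE) of the means. We treat both problems for an arbitrary known covariance $R$ between occasions. With $N$ interviews, the least total variance over all rotation designs is exactly $(\operatorname{tr}R^{1/2})^2/N$, and an explicit mixture of determinantal processes attains it. Requiring estimates in real time costs at most a factor 4. Under exponential correlation $\rho\to1$, the least real-time variance, multiplied by the sample size, is asymptotic to $6\pi^{-2}(1-\rho)\log^2(1-\rho)$. The classical optimum, in which units never return, has order $\sqrt{1-\rho}$. We also prove that the BLUE satisfies a finite stable recursion for every rotation pattern. The recursion conjectured by Kowalski and Wesołowski holds when all gaps have the same length and fails in general; we give the correct form.

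## 1. Introduction

The response of a unit on occasion $t$ has an unknown, nonrandom mean $\mu_t$. Different units are uncorrelated. The responses of one unit have a known covariance $R=(R_{tu})$, whose finite principal submatrices $R_S$ are positive definite. *Patterson's model* is $R_{tu}=\rho^{|t-u|}$ with $0<|\rho|<1$.

A group of $\nu$ units interviewed on the occasions in $S$ enters the BLUE through its mean vector, which has covariance $R_S/\nu$. As usual in allocation problems, group sizes may be real numbers.

### 1.1 Previous results

**Estimation.** Patterson [15] found a one-step recursion for the BLUE $\hat\mu_t$ in his model when units never return to the sample. Kowalski [7] allowed gaps of length one. Yansaneh and Fuller [19] gave a convergent general procedure that updates a vector of estimates.

Kowalski and Wesołowski [8] sought, for every rotation pattern in Patterson's model, a recursion
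$$\hat\mu_t=\sum_{k=1}^p a_k\hat\mu_{t-k}+\sum_{k=0}^p r_k^\top Y_{t-k}.\tag{1}$$
Here $Y_t$ is the data of occasion $t$ and $p-1$ is the length of the longest gap. Their theorem assumes that a polynomial $Q_p$ has distinct roots outside $[-1,1]$ (Assumption I) and that a certain matrix has full rank (Assumption II). They conjectured that these assumptions, and hence (1), always hold. They also asked about other covariances, estimates of change, and convergence from a finite past. Wesołowski [18] later treated Assumption I for a single gap.

**Design.** The optimal design is classical for uncorrelated occasions (Neyman allocation [13]) and for two occasions (Jessen [6]). In Patterson's model without returns, the least limiting variance of $\hat\mu_t$ with $n$ interviews per occasion is $v_{\rm P}/n$, where
$$v_{\rm P}=\frac{2\sqrt{1-\rho^2}}{1+\sqrt{1-\rho^2}};$$
see [15] and [1, Ch. 12]. Particular families of patterns are compared in [11, 14]. Allocation over all subsets also arises in multilevel Monte Carlo [16], where it is solved numerically by semidefinite programming [3]. I know of no earlier closed-form solution for general $R$.

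### 1.2 The optimal design

Let $[T]=\{1,\dots,T\}$ be the set of occasions. A *design* assigns $\nu_S\ge0$ units to each nonempty schedule $S\subseteq[T]$ and covers every occasion. It uses $N=\sum_S\nu_S|S|$ interviews.

Let $V_t^{\rm fin}$ be the variance of the BLUE of $\mu_t$ from all the data (the *final* estimate). Let $V_t^{\rm cur}\ge V_t^{\rm fin}$ be the variance of the BLUE from occasions up to $t$ (the *current* estimate).

**Theorem 1.** *For every positive definite $R$,*
$$\min_{\nu}\ N\sum_{t=1}^T V_t^{\rm fin}=(\operatorname{tr}R^{1/2})^2 .$$
*More generally, let $C$ be the covariance matrix of the BLUE of $(\mu_1,\dots,\mu_T)$, let $q>0$, and put $\gamma=q/(q+1)$. Then $\min_\nu N^q\operatorname{tr}C^q=(\operatorname{tr}R^\gamma)^{q+1}$. The minimum is attained by*
$$\nu_S\ \propto\ \det R_S\int_0^\infty\frac{x^{|S|-1-\gamma}}{\det(I+xR)}\,dx .\tag{2}$$
*This design has sample size proportional to $(R^\gamma)_{tt}$ on occasion $t$.*

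For $q=1$ and diagonal $R$ this is Neyman allocation. For $T=2$ with unit variances it gives the classical variance $(1+\sqrt{1-\rho^2})/N$ per occasion. Positively weighted sums of variances are covered by rescaling the responses.

**Theorem 2.** *For every positive definite $R$,*
$$(\operatorname{tr}R^{1/2})^2\ \le\ \inf_\nu\ N\sum_{t=1}^T V_t^{\rm cur}\ \le\ 4(\operatorname{tr}R^{1/2})^2 .$$
*The constant 4 cannot be replaced by a number less than 3.*

### 1.3 The recursion

A *stationary design* is a finite list of finite patterns $S\subset\mathbb Z$ with sizes $\nu_S>0$. For every $i\in\mathbb Z$ and every listed $S$, a new group of $\nu_S$ units is interviewed on $i+S$. The sample size per occasion is $n=\sum_S\nu_S|S|$. A *cascade design*, the object of [8], has one pattern, and we then take $\nu_S=1$.

Let $Y_t$ be the vector of group means observed on occasion $t$, and let $B$ be the backshift operator. Put $D=\max_S(\max S-\min S)$.

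**Theorem 3.** *Consider a stationary design in which the mean vector of each group with pattern $S$ has an arbitrary positive definite covariance $\Sigma_S$. Then*
$$f(z)=\sum_S\sum_{j,k\in S}(\Sigma_S^{-1})_{jk}\,z^{j-k}$$
*is positive on the unit circle. Write $f(z)=\kappa\,a(z)a(1/z)$, where $a$ is a real polynomial with $a(0)=1$ and no zeros in $|z|\le1$.*

*Let $b$ be a real polynomial and put $e=\max(D-1,\deg b)$. The BLUE $\hat\theta_t$ of $b(B)\mu_t$ from all occasions up to $t$ satisfies*
$$a(B)\hat\theta_t=\sum_{k=0}^{D+e}r_k^\top Y_{t-k}.$$
*The vectors $r_k$ are obtained from a nonsingular system of $e+1$ linear equations.*

*If $0<\beta<1$ and $a$ has no zeros in $|z|\le1/\beta$, then the BLUE from the last $T$ occasions differs from $\hat\theta_t$ by $O(\beta^{2T})$ in mean square.*

The choice $b=1$ gives the level, and $b=1-z$ gives the change.

The *lags* of a pattern $\{s_1<\dots<s_n\}$, $n\ge2$, are the numbers $g_k=s_k-s_{k-1}$. Let $p$ be the largest lag. Let $p'$ be the largest lag smaller than $p$, with $p'=1$ if there is none. We also write patterns as 0–1 words.

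**Theorem 4.** *Consider a cascade design in Patterson's model.*

*(a) $Q_p\ge1-\rho^2$ on $[-1,1]$. Write the roots of $Q_p$, with multiplicity, as $(d_i+1/d_i)/2$ with $|d_i|<1$, and put $\prod_i(1-d_iz)=1-\sum_k a_kz^k$. Then*
$$\hat\mu_t=\sum_{k=1}^p a_k\hat\mu_{t-k}+\sum_{k=0}^{p+p'-1}r_k^\top Y_{t-k}.$$
*In particular, (1) holds for every $\rho$ if all gaps have the same length, as in the 4–8–4 pattern of the Current Population Survey.*

*(b) For the pattern $101001$ and all small $\rho>0$, no recursion of the form (1) holds.*

*(c) For the pattern $1010101001$ and some $\rho\in(0,1)$, the polynomial $Q_3$ has a multiple root. Thus Assumption I can fail.*

To relate (b) to [8], let $h$ be the total length of the gaps. The linear system for the coefficients in [8] has $ph+h+1$ equations and $ph+p$ unknowns. With two or more gaps it is overdetermined, so full rank does not ensure a solution.

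### 1.4 The best rotation pattern

For a stationary design, let $V^{\rm fin}$ be the infimum of the variances of finite linear unbiased estimators of $\mu_t$. Define $V^{\rm cur}$ in the same way using only occasions up to $t$.

**Theorem 5.** *Suppose $R_{tu}=\int e^{i(t-u)\theta}\,d\sigma(\theta)$. Let $\psi$ be the density of the absolutely continuous part of $\sigma$ with respect to $d\theta/2\pi$, and put*
$$v_*=\Big(\frac1{2\pi}\int_{-\pi}^{\pi}\sqrt{\psi(\theta)}\,d\theta\Big)^2 .$$
*Then*
$$\inf nV^{\rm fin}=v_*,\qquad v_*\le\inf nV^{\rm cur}\le4v_* .$$
*Each infimum is the same over cascade designs as over all stationary designs.*

**Theorem 6.** *In Patterson's model with $0<\rho<1$, the following hold. Asymptotics are as $\rho\to1$.*

*(a) With $K$ the complete elliptic integral of the first kind,*
$$\inf nV^{\rm fin}=\frac4{\pi^2}(1-\rho^2)K(\rho)^2\sim\frac2{\pi^2}(1-\rho)\log^2\frac1{1-\rho}.$$

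*(b) For current estimates,*
$$\inf nV^{\rm cur}\sim\frac6{\pi^2}(1-\rho)\log^2\frac1{1-\rho}.$$
*Over stationary designs with at most $m$ interviews per unit, for fixed $m\ge2$, the constant becomes $\frac{m}{m-1}\cdot\frac6{\pi^2}$.*

*(c) For every $\rho$, $\inf nV^{\rm cur}<v_{\rm P}$.*

So designs without returns are never optimal. Two interviews per unit already improve the order of the variance. In the designs that prove (b), a unit returns after $g$ occasions with probability roughly proportional to $1/g$.

## 2. Proof of Theorem 1

Let $J_S$ be the inverse of $R_S$ padded with zeros, and put $J_\emptyset=0$. By generalized least squares,
$$C=M^{-1},\qquad M=\sum_S\nu_SJ_S .$$
We have
$$(J_SR)_{tt}=\mathbf 1\{t\in S\}.\tag{3}$$
Hence $(MR)_{tt}$ is the sample size on occasion $t$, and $\operatorname{tr}(MR)=N$ for every design.

**Lower bound.** Let $u_i$ be orthonormal eigenvectors of $M$ with eigenvalues $m_i$, and put $y_i=u_i^\top Ru_i$. Then $\sum m_iy_i=N$. Jensen's inequality gives $u_i^\top R^\gamma u_i\le y_i^\gamma$. By Hölder's inequality,
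$$\operatorname{tr}R^\gamma\le\sum_i(m_iy_i)^\gamma m_i^{-\gamma}\le N^\gamma\Big(\sum_i m_i^{-q}\Big)^{1-\gamma}.$$
Raising this to the power $q+1$ gives $(\operatorname{tr}R^\gamma)^{q+1}\le N^q\operatorname{tr}C^q$.

**Attainment.** For $x>0$, expansion in principal minors gives
$$\sum_{S\subseteq[T]}x^{|S|}\det R_S=\det(I+xR).$$
Thus $P_x(S)=x^{|S|}\det R_S/\det(I+xR)$ is a probability law. It is the determinantal law with kernel $xR(I+xR)^{-1}$.

Differentiating the expansion with respect to $R$ in a symmetric direction $H$ gives $\sum_SP_x(S)\operatorname{tr}(J_SH)=x\operatorname{tr}((I+xR)^{-1}H)$. Therefore
$$\sum_SP_x(S)J_S=x(I+xR)^{-1}.\tag{4}$$
This identity is due to Mutný, Dereziński and Krause [12], who used it to analyse block coordinate descent.

For $r>0$ and $0<\gamma<1$,
$$\frac{\sin\pi\gamma}{\pi}\int_0^\infty\frac{x}{1+xr}\,x^{-1-\gamma}\,dx=r^{\gamma-1}.\tag{5}$$
For nonempty $S$ define
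$$\nu_S=\frac{\sin\pi\gamma}{\pi}\int_0^\infty P_x(S)\,x^{-1-\gamma}\,dx .$$
The integral converges because $P_x(S)\le1$ and $P_x(S)=O(x)$ as $x\to0$. This is the design (2).

By (4) and (5), $M=R^{\gamma-1}$. So $MR=R^\gamma$ and $C^q=R^\gamma$, which gives $N=\operatorname{tr}C^q=\operatorname{tr}R^\gamma$. The lower bound is attained, and rescaling $\nu$ does not change $N^q\operatorname{tr}C^q$. ∎

By Carathéodory's theorem, at most $T(T+1)/2$ schedules suffice to produce the same $M$, and hence the same $N$. Rounding their group sizes up to integers adds at most $T^2(T+1)/2$ interviews, however large $N$ is.

## 3. Proof of Theorem 2

The lower bound follows from Theorem 1. The claim about the constant 3 is proved at the end of Section 7. For the upper bound we construct one design that, at each time $t$, carries at least the information of the optimal design for $[t]$.

Write $R_t=R_{[t]}$, and let $P_{x,t}$ be the law of Section 2 for $R_t$. We use two published results, both also stated in [10].

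* **Lyons [9].** A determinantal law whose kernel is a positive contraction is negatively associated: increasing functions of disjoint sets of coordinates have nonpositive covariance.
* **Strassen [17].** If random subsets $U,U'$ of a finite set satisfy $\mathbb EF(U)\le\mathbb EF(U')$ for all increasing $F$, they can be coupled so that $U\subseteq U'$.

**Coupling the horizons.** Fix $x$, and let $S_t$ have law $P_{x,t}$. Conditioned on $t\notin S_t$, it has law $P_{x,t-1}$. For increasing $F$, negative association gives
$$\mathbb EF(S_t\cap[t-1])\le\mathbb E\big[F(S_t\cap[t-1])\mid t\notin S_t\big]=\mathbb EF(S_{t-1}).$$
So we can couple $S_{t-1}$ and $S_t$ with $S_t\cap[t-1]\subseteq S_{t-1}$. Choose the lexicographically first such coupling, so that it depends measurably on $x$. Join these couplings into a Markov chain $S_1,\dots,S_T$, and set
$$U=\{t:\ t\in S_t\}.$$
If $j\in S_t$, then $j$ belongs to each of $S_t,S_{t-1},\dots,S_j$. Hence
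$$S_t\subseteq U\cap[t]\quad\text{for every }t.\tag{6}$$
Let $\widetilde P_x$ be the law of $U$. Our design is
$$\nu_S=\frac1\pi\int_0^\infty\widetilde P_x(S)\,x^{-3/2}\,dx,\qquad S\neq\emptyset .$$

**Cost.** By (3) and (4),
$$\Pr(t\in U)=\Pr(t\in S_t)=\big(x(I+xR_t)^{-1}R_t\big)_{tt}.$$
Then (5) with $\gamma=1/2$ gives
$$N=\sum_t(R_t^{1/2})_{tt}.\tag{7}$$
In particular, every $\nu_S$ is finite.

Put $d_t=\det(I+xR_t)$ and $d_0=1$. We also have $\Pr(t\in S_t)=1-d_{t-1}/d_t\le\log(d_t/d_{t-1})$. These bounds telescope, as in the analysis of online leverage scores [2]. Integration by parts and (5) give
$$N\le\frac1\pi\int_0^\infty\log\det(I+xR)\,x^{-3/2}\,dx=2\operatorname{tr}R^{1/2}.$$

**Variance.** We have $v^\top J_Sv=\max\{2u^\top v-u^\top Ru:\operatorname{supp}u\subseteq S\}$, so $J_S$ increases with $S$ in the positive semidefinite order. By (6), (4) and (5), the $t\times t$ information matrix of the data up to time $t$ satisfies
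$$\sum_S\nu_SJ_{S\cap[t]}\ \succeq\ \frac1\pi\int_0^\infty x(I+xR_t)^{-1}x^{-3/2}\,dx=R_t^{-1/2}.$$
Hence $V_t^{\rm cur}\le(R_t^{1/2})_{tt}$. By (7),
$$N\sum_tV_t^{\rm cur}\le N^2\le4(\operatorname{tr}R^{1/2})^2 .\qquad∎$$

## 4. Proof of Theorem 3

We reduce the problem to finding the least-norm solution of a Bézout equation. Such problems are studied in general in [4]; the argument here is self-contained.

Let $H^2$ be the space of power series with real square-summable coefficients. Let $P_+$ and $P_-$ retain the nonnegative and the negative powers of a Laurent series. Write $\tilde\phi(z)=\phi(1/z)$.

**Whitening.** The entries of $Y_t$ are indexed by a pattern and an interview number. For a pattern $S=\{s_1<s_2<\cdots\}$, choose a lower triangular $L$ with $L\Sigma_SL^\top=I$. Form the matrix with entries $L_{kl}z^{s_k-s_l}$. Let $\Phi(z)$ be block diagonal with these blocks.

The entries of $\Phi$ are polynomials of degree at most $D$. Since $\Phi$ is triangular with nonzero constants on the diagonal, $\Phi^{-1}$ is also a polynomial matrix.

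The entries of $Z_t=\Phi(B)Y_t$, $t\in\mathbb Z$, are the whitened observations of the groups. They are uncorrelated and have variance 1.

Put $\phi=\Phi\mathbf 1$. Since $L^\top L=\Sigma_S^{-1}$,
$$f=\sum_k\phi_k\tilde\phi_k .$$
The entry $\phi_1$ is a nonzero constant, so $f\ge\phi_1^2>0$ on the unit circle. The Fejér–Riesz theorem gives the factorization $f=\kappa a\tilde a$, with $\deg a\le D$.

**The BLUE.** Consider estimators $W(B)^\top Y_t$, where the entries of $W$ lie in $H^2$. Write $W=\Phi^\top w$. The estimator equals $w(B)^\top Z_t$ and has variance $\sum_k\|w_k\|^2$. It is unbiased exactly when
$$\mathbf 1^\top W=\sum_k\phi_kw_k=b .$$

Let $Fw=\sum_k\phi_kw_k$ and $M=FF^*$, so that
$$M\lambda=\sum_k\phi_kP_+(\tilde\phi_k\lambda).$$
Since $M\succeq\phi_1^2I$, this operator is invertible on $H^2$. The unique least-norm solution of $Fw=b$ is
$$w_k=P_+(\tilde\phi_k\lambda),\qquad\lambda=M^{-1}b.\tag{8}$$
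Its variance is $\langle b,M^{-1}b\rangle$.

**The recursion.** For a polynomial $u$ of degree at most $e$,
$$M(u/a)=\kappa\tilde au-\sum_k\phi_kP_-(\tilde\phi_ku/a).$$
The left side has no negative powers. The right side has no powers above $e$, because $e\ge D-1$. Thus $u\mapsto M(u/a)$ maps the polynomials of degree at most $e$ into themselves. It is injective, hence bijective.

Consequently $\lambda=u/a$, where $u$ solves the nonsingular system $M(u/a)=b$ of $e+1$ equations. Similarly,
$$aw_k=\tilde\phi_ku-aP_-(\tilde\phi_k\lambda)$$
has no negative powers and none above $e$. So $aW=\Phi^\top(aw)$ is a polynomial vector of degree at most $D+e$. Its coefficients are the $r_k$.

**Convergence.** The coefficients of $W$ satisfy $W_j=O(\beta^j)$. For $T>\deg b$, deleting the terms with $j\ge T$ leaves an unbiased estimator at mean square distance $O(\beta^{2T})$ from $\hat\theta_t$.

By orthogonality, every unbiased estimator $\theta'$ in our class satisfies
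$$\mathbb E(\theta'-\hat\theta_t)^2=\operatorname{Var}\theta'-\operatorname{Var}\hat\theta_t .$$
So the BLUE from the last $T$ occasions is at least as close to $\hat\theta_t$ as the truncated estimator. ∎

Taking $b=1$, we obtain a formula needed later:
$$V^{\rm cur}=\langle1,M^{-1}1\rangle=\sup_{\lambda\ne0}\frac{\lambda_0^2}{\langle\lambda,M\lambda\rangle}.\tag{9}$$

## 5. Proof of Theorem 4

In Patterson's model the whitening is
$$Z_{1,t}=Y_{1,t},\qquad Z_{k,t}=\frac{Y_{k,t}-\rho^{g_k}Y_{k-1,t-g_k}}{\sqrt{1-\rho^{2g_k}}}\quad(k\ge2).$$
Hence
$$\phi_1=1,\qquad\phi_k(z)=\frac{1-\rho^{g_k}z^{g_k}}{\sqrt{1-\rho^{2g_k}}}.\tag{10}$$
It follows that $f\ge1$ on the unit circle and $\deg a=p$.

**Identification of $Q_p$.** Take $\min S=0$, and put $\alpha=1+\rho^2-2\rho\cos\theta$. Let $\Pi_m$ be the $m\times m$ tridiagonal matrix with diagonal entries $1+\rho^2$ and adjacent entries $-\rho$. The definition in [8] is
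$$Q_p(\cos\theta)=D\alpha+1-\rho^2-\alpha^2\sum_{\text{gaps}}\ \sum_{j,k=1}^m(\Pi_m^{-1})_{jk}\cos((j-k)\theta),$$
where $m$ is the length of the gap.

Let $\Pi=(1-\rho^2)R_{\{0,\dots,D\}}^{-1}$. It equals $\Pi_{D+1}$ except that its first and last diagonal entries are 1. Let $H=\{0,\dots,D\}\setminus S$. The Schur complement formula gives
$$(1-\rho^2)J_S=\Pi-\Pi_{\cdot H}\Pi_{HH}^{-1}\Pi_{H\cdot}\,.$$
For $v=(e^{ij\theta})_{j=0}^D$ we have $v^*\Pi v=D\alpha+1-\rho^2$, and $(\Pi v)_j=\alpha v_j$ for $j\in H$. The matrix $\Pi_{HH}$ is block diagonal, with one block $\Pi_m$ for each gap. Therefore
$$Q_p(\cos\theta)=(1-\rho^2)v^*J_Sv=(1-\rho^2)f(e^{i\theta}).\tag{11}$$
This proves the bound on $Q_p$ and shows that $a(z)=\prod_i(1-d_iz)$.

**Proof of (a).** In Section 4, $D$ served only as a bound on the degrees of the entries of $\Phi$. Here we may replace it by $p$. Thus $\lambda=M^{-1}1=u/a$ with $\deg u\le p-1$.

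Since $a_p\ne0$, the sequence $(\lambda_j)_{j\ge0}$ extends to a solution on all of $\mathbb Z$ of
$$\lambda_j=\sum_{k=1}^pa_k\lambda_{j-k}.\tag{12}$$
Let Laurent polynomials act on this two-sided sequence by convolution, and put $W^\circ=\Phi^\top\tilde\phi\,\lambda$. Every entry of $W^\circ$ solves (12), and $\mathbf 1^\top W^\circ=f\lambda=0$.

The true weights differ from $W^\circ$ only through the projection in (8). For $j\ge0$ this gives $W_{n,j}=W^\circ_{n,j}$ and, for $k<n$,
$$W_{k,j}=W^\circ_{k,j}+\delta_{g_{k+1},j},\qquad
\delta_{g,j}=\frac{\rho^g(\lambda_{j-g}-\rho^g\lambda_j)}{1-\rho^{2g}}\,\mathbf 1\{j<g\}.\tag{13}$$
Unbiasedness now says that $\sum_{k=2}^n\delta_{g_k,j}=0$ for $j\ge1$.

If $j\ge p'$, the terms with $g_k<p$ vanish by definition, so $\delta_{p,j}=0$ as well. Thus $W_{k,j}=W^\circ_{k,j}$ for all $j\ge p'$. By (12), the coefficient of $z^j$ in $aW$ vanishes for $j\ge p+p'$. This proves (a).

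**Proof of (b).** The lags are 2 and 3. Let $A_g$ have entries $\mathbf 1\{|j-k|=g\}$, $j,k\ge0$. By (10),
$$M=3I-\rho^2A_2-\rho^3A_3+O(\rho^4)$$
in operator norm, and the entries of the remainder vanish for $|j-k|>3$. The Neumann series for $M^{-1}1$ gives
$$\lambda_0=\tfrac13+O(\rho^4),\qquad\lambda_1=O(\rho^4),\qquad\lambda_2=\tfrac{\rho^2}9+O(\rho^4),$$
$$\lambda_3=\tfrac{\rho^3}9+O(\rho^4),\qquad\lambda_4=\tfrac{\rho^4}{27}+O(\rho^5).$$
Hence $\det(\lambda_{j+k})_{j,k=0}^2=-\rho^6/243+O(\rho^7)$, which is nonzero for small $\rho$. A common factor of $u$ and $a$ would give $\lambda$ a recurrence of order at most two and make this determinant vanish. So $u$ and $a$ are coprime.

Suppose (1) holds with some coefficients. Then $\check aW$ has degree at most 3 for some polynomial $\check a$ with $\check a(0)=1$ and $\deg\check a\le3$. Since $\Phi^{-1}$ is polynomial and $w_1=\lambda$, the product $\check a\lambda$ is a polynomial. Coprimality forces $\check a=a$.

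By (13), the coefficient of $z^4$ in $aW_1$ is $-a_3\delta_{2,1}$. From $\delta_{3,2}=0$ we get $\lambda_{-1}=\rho^3\lambda_2$. Therefore
$$\delta_{2,1}=\frac{\rho^4(\rho\lambda_2-\lambda_1)}{1-\rho^4}=\frac{\rho^7}9+O(\rho^8)\ne0,$$
a contradiction.

**Proof of (c).** The lags are $2,2,2,3$. By (10) and (11), the following limits hold coefficientwise:
$$Q_3\Big(\frac y{2\rho}\Big)\to5-3y^2-y^3\quad(\rho\to0),$$
$$Q_3(x)\to\tfrac23(1-x)(x+2)(4x+5)\quad(\rho\to1).$$
The first cubic has critical values 5 and 1, so it has two nonreal roots. The second has three distinct real roots. The discriminant of the cubic $Q_3$ therefore changes sign on $(0,1)$, and vanishes at some $\rho$. ∎

## 6. Proof of Theorem 5

Integrals with no measure shown are with respect to $d\theta/2\pi$.

**Lower bound.** In the notation of Section 4, a finite unbiased estimator of $\mu_t$ is $w(B)^\top Z_t$, where the $w_k$ are Laurent polynomials with $\sum_k\phi_kw_k=1$. Cauchy–Schwarz gives $\sum_k|w_k|^2\ge1/f$ on the unit circle. So $V^{\rm fin}\ge\int1/f$.

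Here $\Sigma_S=R_S/\nu_S$. For an entry $k$ belonging to the pattern $S$,
$$\int|\phi_k|^2\,d\sigma=(LR_SL^\top)_{kk}=\nu_S .$$
Summing over $k$ gives $\int f\psi\le\int f\,d\sigma=n$. By Cauchy–Schwarz again,
$$v_*\le\int f\psi\cdot\int\frac1f\le nV^{\rm fin}\le nV^{\rm cur}.$$

**Upper bounds.** Take a design on $[T]$ and start a new copy of it on every occasion. This is a stationary design with $n=N$. Each occasion lies in $T$ copies, once in each position. Averaging the $T$ uncorrelated estimators gives
$$V^{\rm fin}\le T^{-2}\sum_tV_t^{\rm fin},\qquad V^{\rm cur}\le T^{-2}\sum_tV_t^{\rm cur}.$$
By Theorem 1 and the upper bound of Theorem 2, it suffices to prove
$$\limsup_{T\to\infty}T^{-1}\operatorname{tr}R_{[T]}^{1/2}\le\int\sqrt\psi .$$
This is a Szegő-type bound [5], with a short proof.

Put $v_\theta=T^{-1/2}(e^{ij\theta})_{j\in[T]}$ and $\psi_T(\theta)=v_\theta^*R_{[T]}v_\theta$. Jensen's inequality gives
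$$T^{-1}\operatorname{tr}R_{[T]}^{1/2}=\int v_\theta^*R_{[T]}^{1/2}v_\theta\le\int\sqrt{\psi_T}.$$
The $\psi_T$ are the Fejér means of $\sigma$, so they converge to $\psi$ almost everywhere [20, Ch. III]. Since $\int\psi_T=R_{00}$, the functions $\sqrt{\psi_T}$ are uniformly integrable. Hence $\int\sqrt{\psi_T}\to\int\sqrt\psi$.

**Reduction to one pattern.** Fix a stationary design and a finite unbiased combination of its group means. The product of $n$ and its variance is continuous in the group sizes and invariant under their common rescaling. So, at an arbitrarily small loss, we may assume the sizes are integers.

List the patterns with multiplicity as $S^1,\dots,S^m$. For a large integer $G$, consider the cascade design with pattern $\bigcup_j(S^j+jG)$. It has the same $n$, and each translate of each $S^j$ occurs as one piece of some unit's schedule.

If $G$ is large enough, the pieces that meet the time window of the estimator belong to different units. The same estimator is then available, with the same variance and using the same occasions. ∎

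## 7. Proof of Theorem 6

**Proof of (a).** Here $\psi=(1-\rho^2)/|1-\rho e^{i\theta}|^2$. Parseval's identity for $(1-\rho z)^{-1/2}$ gives
$$\int|1-\rho e^{i\theta}|^{-1}=\sum_{k\ge0}\binom{-1/2}{k}^2\rho^{2k}=\frac2\pi K(\rho).$$
Apply Theorem 5 and the standard asymptotic $K(\rho)\sim\frac12\log\frac1{1-\rho}$.

**A variational formula.** In a stationary design, let $c_g$ be the fraction of the current sample whose previous interview was $g$ occasions ago. Let $c_\infty$ be the fraction of new units. For $\lambda=(\lambda_j)_{j\ge0}\in\ell^2$ put
$$\mathcal E_g(\lambda)=\sum_{j\ge0}\frac{(\lambda_j-\rho^g\lambda_{j+g})^2}{1-\rho^{2g}},\qquad\mathcal E_\infty(\lambda)=\|\lambda\|^2 .$$
For a group of size $\nu_S$, the polynomials (10) are multiplied by $\sqrt{\nu_S}$. Thus (9) becomes
$$nV^{\rm cur}=\sup_{\lambda\neq0}\frac{\lambda_0^2}{\sum_{g\le\infty}c_g\mathcal E_g(\lambda)}.\tag{14}$$

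Write $\rho=e^{-\varepsilon}$ and $\Delta_g=\sum_{j\ge0}(\lambda_j-\lambda_{j+g})^2$. Summing the identity
$$(x-ry)^2=r(x-y)^2+(1-r)(x^2-ry^2)$$
with $r=\rho^g$, $x=\lambda_j$ and $y=\lambda_{j+g}$ gives
$$\frac{\Delta_g}{2\sinh g\varepsilon}\le\mathcal E_g\le\frac{\Delta_g}{2\sinh g\varepsilon}+\|\lambda\|^2.\tag{15}$$
Put $\ell=\log(1/\varepsilon)$ and $G=1/(\varepsilon\ell)$, so that $\log G\sim\ell$. Both bounds in (b) use
$$\int_1^\infty\frac{\log^2y}{(y-1)^2}\,dy=\frac{\pi^2}3 .$$

**Proof of (b): lower bound.** Take $\lambda_j=\max\{0,\log(G/(j+1))\}$. Then $\lambda_0=\log G$, and
$$\|\lambda\|^2\le\int_0^G\log^2(G/x)\,dx=2G,\qquad
\Delta_g\le\int_0^\infty\log^2(1+g/x)\,dx=\frac{\pi^2g}3 .$$
By (14) and (15), every stationary design satisfies
$$nV^{\rm cur}\ge\frac{\log^2G}{(1-c_\infty)\pi^2/(6\varepsilon)+2G}.$$
We have $G=o(1/\varepsilon)$. If no unit is interviewed more than $m$ times, then $c_\infty\ge1/m$. Both lower bounds follow.

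**Proof of (b): upper bound.** Fix $A>2$ and $m\ge2$. For any $\lambda\in\ell^2$, put $h(x)=\lambda_{\lfloor x\rfloor}$. For $y\in[1+1/A,A]$,
$$\int_{1/A}^G\big(h(x)-h(xy)\big)\frac{dx}x=\lambda_0\log y-\int_G^{Gy}h(x)\frac{dx}x .$$
Cauchy–Schwarz gives
$$|\lambda_0|\log y\le\Big(\log(AG)\int_{1/A}^G\big(h(x)-h(xy)\big)^2\frac{dx}x\Big)^{1/2}+\frac{\|\lambda\|}{\sqrt G}.$$
Take $L^2$ norms in $y$ for the measure $dy/(y-1)^2$ on $[1+1/A,A]$, whose mass is at most $A$. After substituting $x'=xy$, we obtain
$$|\lambda_0|\sqrt{I_A}\le\sqrt{\mathcal D\log(AG)}+\sqrt{A/G}\,\|\lambda\|,\tag{16}$$
where
$$I_A=\int_{1+1/A}^A\frac{\log^2y}{(y-1)^2}\,dy,\qquad
\mathcal D=\iint\frac{(h(x)-h(x'))^2}{(x'-x)^2}\,dx\,dx' .$$
On the domain of the double integral, $x'-x\ge A^{-2}$ and $0<x<x'\le AG$. Splitting it into unit squares gives
$$\mathcal D\le\sum_{1\le g\le AG}\omega_g\Delta_g,\qquad\omega_1=A^4,\quad\omega_g=(g-1)^{-2}\ \ (g\ge2).$$

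Put
$$\Omega=\sum_{g\le AG}2\omega_g\sinh g\varepsilon,\qquad\bar c_g=\frac{2\omega_g\sinh g\varepsilon}{\Omega}\quad(g\le AG).$$
Since $AG\varepsilon\to0$, we have $\Omega\sim2\varepsilon\ell$. By (15), $\mathcal D\le\Omega\sum_g\bar c_g\mathcal E_g$.

Use the patterns $\{0,g,\dots,(m-1)g\}$ with group sizes proportional to $\bar c_g$. Then $c_\infty=1/m$ and $c_g=(1-1/m)\bar c_g$. Applying Cauchy–Schwarz to (16) gives
$$I_A\lambda_0^2\le\Big(\frac m{m-1}\,\Omega\log(AG)+\frac{mA}G\Big)\sum_{g\le\infty}c_g\mathcal E_g(\lambda).$$
Since $1/G=o(\varepsilon\ell^2)$, formula (14) yields
$$nV^{\rm cur}\le(1+o(1))\,\frac m{m-1}\cdot\frac{2\varepsilon\ell^2}{I_A}.$$
Let $A\to\infty$, so that $I_A\to\pi^2/3$. For the unrestricted problem, also let $m\to\infty$. As $\varepsilon\sim1-\rho$, this proves (b).

**Proof of (c).** Put $\tau=\sqrt{1-\rho^2}$, $d=(1-\tau)/\rho$ and $\lambda_j=d^j$. Direct calculation gives
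$$\mathcal E_1(\lambda)=\mathcal E_\infty(\lambda)=\frac1{v_{\rm P}},\qquad
\mathcal E_2(\lambda)=\frac{(2-\tau)^2}{2-\tau^2}\cdot\frac1{v_{\rm P}}>\frac1{v_{\rm P}}.$$
For the pattern $11$ we have $f(d)=0$, because $(1-\rho d)(1-\rho/d)=-\tau^2$. Thus $(M\lambda)_j=0$ for $j\ge1$, and $M^{-1}1$ is a multiple of $\lambda$. So $\lambda$ attains the supremum in (14), and $nV^{\rm cur}=v_{\rm P}$.

Now transfer a fraction $\eta$ of the units to the pattern $101$, which leaves $n$ unchanged. The derivative of $\langle1,M^{-1}1\rangle$ at $\eta=0$ is $-\langle M^{-1}1,M'M^{-1}1\rangle$. This is a positive multiple of $\mathcal E_1(\lambda)-\mathcal E_2(\lambda)$, so it is negative. ∎

**Completion of Theorem 2.** Suppose its upper bound held with a constant $C_0$ in place of 4. Section 6 would then give $\inf nV^{\rm cur}\le C_0v_*$ for every $\rho$. By Theorem 6(a) and (b), the ratio $\inf nV^{\rm cur}/v_*$ tends to 3 as $\rho\to1$. Hence $C_0\ge3$. ∎

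## 8. What remains open

The best constant in Theorem 2 lies between 3 and 4; I have not determined it. The design theorems assume equal cost for all interviews. They do not cover recruitment costs or designs aimed only at estimating change. As in [8], the covariance is known and there is no time-in-sample bias.
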